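\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hp}{\hat\phi}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Finite time blow-up for analytic targets]{Finite time blow-up of biharmonic map flow into analytic targets with nontrivial $\pi_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extrinsic biharmonic map flow from any closed Riemannian four-manifold into any closed real analytic submanifold of Euclidean space with nontrivial $\pi_4$ blows up in finite time for some smooth initial map.
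\end{abstract}
\subjclass{58E20 (35B44, 35K55)}
\keywords{biharmonic map flow, finite time blow-up, \L ojasiewicz inequality}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian four-manifold and $N\subset\Real^d$ is a closed connected smooth submanifold. The extrinsic bi-energy of $u:M\to N$ is
\[
E(u)=\frac12\int_M|\triangle_Mu|^2dv .
\]
Put $P=\triangle_M^2$ and split $Pu=\tau(u)+\mu(u)$ into its parts tangent and normal to $N$. The biharmonic map flow is
\begin{equation}\label{flow}
\partial_tu=-\tau(u).
\end{equation}

Lamm \cite{Lamm} solved (\ref{flow}) for short time, and for all time when the energy is small. Weak solutions with finitely many singular times are due to Gastel \cite{Ga} and Wang \cite{W07}. Cooper \cite{Co} found equivariant flows from $B^4$ to $S^4$ which blow up in finite or infinite time. Liu and Yin \cite{LY} obtained finite time singularities when $M$ is the round sphere and $N=N'\#T^m$, with $m>4$ and $\pi_4(N')\ne0$. Their proof adapts an argument of Chen and Li \cite{CL}, which rests on the no neck theorem of Qing and Tian \cite{QT}. The torus is there to force a long neck.

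One would like to know whether $\pi_4(N)\ne0$ alone produces a singularity, and whether the domain matters. Necks cannot decide this. When $N$ is a round sphere, as in the harmonic map example of Chang, Ding and Ye \cite{CDY}, a bubble can be attached at every point and no neck is forced. (For a parallel question on wave maps, see Colbrook \cite{Col}.) We answer both questions for analytic targets.

When $\pi_4(N)\neq0$, let $E_0$ be the infimum of $\cE(\omega)=\frac12\int_{\Real^4}|\triangle\omega|^2$ over homotopically nontrivial maps $\omega:\Real^4\cup\{\infty\}\to N$. It is positive and attained. We call the minimizers \emph{ground states}.

\begin{thm}\label{main}
Let $M$ be any closed Riemannian four-manifold and let $N\subset\Real^d$ be a closed real analytic submanifold with $\pi_4(N)\ne0$. For every $\eta>0$ there is a smooth $u_0:M\to N$ with $E(u_0)<E_0+\eta$ such that the maximal smooth solution of (\ref{flow}) starting from $u_0$ has existence time at most $\eta$.
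\end{thm}

There is no assumption of symmetry or nondegeneracy, and none on $\dim N$ or $\pi_1(N)$. The metric of $M$ is only smooth. Since $\pi_4(S^2)\ne0$ and a flow into an equator is a flow into the larger sphere, we get blow-up from every $M$ into every round $S^n$, $n\ge2$.

One case of the proof does not use analyticity and gives more.

\begin{thm}\label{open}
Let $N$ be smooth with $\pi_4(N)\ne0$, and suppose that some point of $N$ lies on no ground state. Then the conclusion of Theorem \ref{main} holds for a nonempty set of smooth maps $u_0$ which is open in the $H^2$ topology.
\end{thm}

Theorem \ref{open} follows from the neck argument of \cite{CL,LY}. The main work is the case in which the ground states fill $N$. The idea is this. A bubble of size $\lambda$ placed at $a$ on a map $v$ changes the energy by about $E_0-\lambda A\cdot\nabla v(a)$, where $A$ is a multiple of the derivative of the bubble at infinity; compare \cite{BC}. We start the flow from a family containing all positions and all ground states with a given value at infinity. If no member blows up, a homology argument yields one whose bubble has $A\cdot\nabla v(a)<0$ at a prescribed positive time. The use of a topologically nontrivial family of bubbles goes back to Bahri and Coron \cite{BaC}. We then show that the flow cannot keep such an excess of energy at small scales.

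This last estimate must hold at \emph{every} time, because the times at which $\tau$ is small need not depend continuously on the initial map. We prove it by a maximum principle, in the variables time and scale, for the high frequency part of $E$. This quantity has no center, so the motion of the bubble never has to be followed.

Section \ref{sec:bubble} describes maps close to a constant with one ground state attached. Section \ref{sec:scale} contains the estimate behind the maximum principle. Both theorems are proved in Section \ref{sec:proof}.

\begin{rem}
If $\dim N>4$, Theorem \ref{open} applies to arbitrarily small smooth perturbations of $N$ in $\Real^{d+1}$. Take a small bump function $\psi\not\equiv0$ supported in a ball of $N$ missed by one ground state, and replace $N$ by the graph of $\psi$. Then $E_0$ is unchanged. Every new ground state has $\psi\circ\omega$ constant, hence zero, since it cannot lie in the ball.
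\end{rem}

\begin{rem}
We do not settle the case of non-analytic targets filled by ground states, and we do not determine the rate of blow-up.
\end{rem}

\section{Maps close to one bubble}\label{sec:bubble}

From now on $\pi_4(N)\ne0$. We write $\norm\cdot$ and $\ip\cdot\cdot$ for the norm and product of $L^2(M)$, and $\triangle$ for the flat Laplacian. The functionals $E$ and $\cE$ are also applied to $\Real^d$-valued maps. The nearest point projection to $N$ is $\pi$, and $Q(z)$ is the projection to the normal space at $z\in N$. Fix $C_N$ with
\begin{equation}\label{normal}
|Q(z)(z'-z)|\le C_N|z'-z|^2\qquad(z,z'\in N).
\end{equation}
Let $\chi$ be a radial cut-off, equal to $1$ on $B_1$ and supported in $B_2$, and let $\chi_R=\chi(\cdot/R)$.

\subsection{ground states}

Identify $\Real^4\cup\{\infty\}$ with $S^4$. The round measure is $d\sigma=J\,dy$ with $J=16(1+|y|^2)^{-4}$, and $\norm\cdot_\sigma$ is its $L^2$ norm. We have $\triangle^2\omega=J\cP\omega$, where $\cP=\triangle_{S^4}(\triangle_{S^4}-2)$, and $\cE$ is conformally invariant. For $Z\in C^4(S^4,\Real^d)$, Taylor expansion at $\infty$ and Green's formula give
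\begin{equation}\label{tail}
Z=q+\frac{Ay}{8\pi^2|y|^2}+O(|y|^{-2}),\qquad q=Z(\infty),\quad A=\int_{\Real^4}\triangle^2Z\otimes y\,dy,
\end{equation}
with the corresponding bounds for four derivatives.

The \emph{barycenter} of a finite nonzero measure $\mathfrak m$ on $\Real^L$ without atoms is the unique minimum point in the hyperbolic upper half space of
\[
(x,\rho)\mapsto\int\log\frac{\rho^2+|y-x|^2}{\rho(1+|y|^2)}\,d\mathfrak m(y);
\]
see \cite{DE,BCG}. It is M\"obius equivariant and continuous under weak convergence without loss of mass. If $\mathfrak m$ lives on an affine subspace, then $x$ lies in that subspace. Let $K$ be the set of ground states for which $|\nabla\omega|^4dy$ has barycenter $(0,1)$. It is invariant under the isometries of $S^4$. Set $K_p=\{\omega\in K:\omega(\infty)=p\}$.

\begin{lem}\label{K}
$E_0>0$, and $K$ is nonempty and compact in $C^\infty(S^4)$.
\end{lem}

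Results of this type are known \cite{GN}. We include a proof by the extension method of \cite{VS}.

\begin{proof}
For $\omega\in H^2(S^4,N)$ let $U(x,\rho)$ be the $\sigma$-average of $\omega(x+\rho\,\cdot)$. This extension is M\"obius equivariant and uniformly Lipschitz in the hyperbolic metric. By the Poincar\'e inequality, $\dist(U,N)\le C\rho\,\mathcal M(|\nabla\omega|)(x)$, where $\mathcal M$ is the maximal function. Fix a small $d_0>0$. Then $\{\dist(U,N)\ge d_0/2\}$ has hyperbolic volume at most $C\int|\nabla\omega|^4$. So $\Sigma=\{\dist(U,N)\ge d_0\}$ is covered by a number of unit balls bounded in terms of $\cE(\omega)$. The homotopy class of $\omega$ is defined as that of $\pi\circ U$ on large spheres.

Let $\omega_k$ be a minimizing sequence. Along a subsequence, $\Sigma_k$ is covered by a fixed number of open balls of fixed radius whose mutual distances tend to infinity. On the boundary of one of them $\pi\circ U_k$ is nontrivial, since otherwise $\omega_k$ would be null-homotopic. Move the center of that ball to $(0,1)$ and take a weak limit $\omega$. The extensions converge locally uniformly, so $\omega$ is nontrivial. Hence $\cE(\omega)=E_0>0$ and the convergence is strong in $H^2$. By continuity of the barycenter, $K$ is compact in $H^2$.

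Ground states are weakly biharmonic in both stereographic charts, so they are smooth by \cite{W04}. The estimate (\ref{epsreg}) below and bootstrapping give compactness in $C^\infty$.
\end{proof}

The $\eps$-regularity theorem \cite[Theorem 2.3 and Remark 2.4]{LY} says that if $e=\norm{\nabla^2u}_{L^2(B_1)}+\norm{\nabla u}_{L^4(B_1)}$ is small and $\bar u$ is the mean of $u$, then
\begin{equation}\label{epsreg}
\norm{u-\bar u}_{H^4(B_{1/2})}\le C(e+\norm{\tau(u)}_{L^2(B_1)}).
\end{equation}

\subsection{a finite dimensional reduction}

We use a penalized form of the reduction in \cite{Si}. Put $C_0=1+C_N\max_K\norm{\cP\omega}_{L^\infty}$ and $\Lambda=2C_0+2$. Let $V$ be the space of $\Real^d$-valued spherical harmonics up to some degree, and $\Pi$ the $L^2(\sigma)$ projection to $V$. The degree is taken so large that
\begin{equation}\label{gap}
\Lambda\norm{(1-\Pi)\phi}_\sigma^2\le c_M\,\cE(\phi)\qquad\text{for all }\phi,
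\end{equation}
where $c_M\le1$ is a small constant, depending on $M$, fixed in Lemma \ref{expand}. For $\zeta\in V$ let $F_\zeta(\omega)=\cE(\omega)+\frac\Lambda2\norm{\Pi\omega-\zeta}_\sigma^2$.

\begin{lem}\label{reduce}
For $\zeta$ in a neighborhood $\cO$ of $\Pi K$, the functional $F_\zeta$ has a unique minimizer $\omega_\zeta$ in $H^2(S^4,N)$. The map $\zeta\mapsto\omega_\zeta\in C^8$ is smooth, and analytic if $N$ is. The function $f(\zeta)=F_\zeta(\omega_\zeta)-E_0$ is nonnegative, and
\begin{equation}\label{EL}
\cP\omega_\zeta=n_\zeta+\nabla f,\qquad\nabla f=\Lambda(\zeta-\Pi\omega_\zeta)\in V,
\end{equation}
where $n_\zeta$ is normal to $N$ and $C_N|n_\zeta|,\ C_N|\cP\omega_\zeta|\le C_0$. If $\omega\in H^2(S^4,N)$ has $\cE(\omega)\le E_0$ and $\zeta=\Pi\omega\in\cO$, then $f(\zeta)=0$ and $\omega=\omega_\zeta$ is a ground state.
\end{lem}

\begin{proof}
By (\ref{gap}),
\begin{equation}\label{coercive}
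\cE(\phi)+\tfrac\Lambda2\norm{\Pi\phi}_\sigma^2-C_0\norm\phi_\sigma^2\ge\tfrac12\cE(\phi)+\norm\phi_\sigma^2 .
\end{equation}
Thus each $\omega\in K$ is a nondegenerate critical point of $F_{\Pi\omega}$. The implicit function theorem in H\"older spaces gives nearby critical points $\omega_\zeta$, which satisfy (\ref{EL}) and the stated bounds. For any $\omega\in H^2(S^4,N)$ and $\phi=\omega-\omega_\zeta$,
\[
F_\zeta(\omega)-F_\zeta(\omega_\zeta)=\int n_\zeta\cdot\phi\,d\sigma+\cE(\phi)+\tfrac\Lambda2\norm{\Pi\phi}_\sigma^2\ge\norm\phi_\sigma^2
\]
by (\ref{normal}) and (\ref{coercive}). So $\omega_\zeta$ is the unique minimizer, and the local branches agree. It is homotopically nontrivial, whence $f\ge0$. The same inequality gives the last assertion.
\end{proof}

Let $q(\zeta)$ and $A(\zeta)$ be the coefficients (\ref{tail}) of $\omega_\zeta$. If $N$ is analytic, so are $f$, $q$ and $A$. In that case $\Pi K$ is a compact analytic set, defined by $f=0$ and the first order conditions for the barycenter.

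\subsection{inequalities at a generic point}

We use the curve selection lemma, the \L ojasiewicz inequalities \cite{BM}, and the fact that globally subanalytic sets form a polynomially bounded o-minimal structure \cite{DM}. We also use Thom's condition $a_f$ \cite{KP}: the zero set of an analytic function $f$ has a locally finite stratification such that, at a point of a stratum, every limit of $\nabla f/|\nabla f|$ is orthogonal to the stratum. For \L ojasiewicz inequalities near a harmonic bubble, see \cite{Ru,RWW}.

For $m\in\Real^d$ and $\gamma\in\Real^{d\times4}$ put
\[
g=g(\zeta,m,\gamma)=\nabla_\zeta(f+m\cdot q+\gamma\cdot A),
\]
and let $m^\top$ be the part of $m$ tangent to $N$ at $q(\zeta)$.

\begin{lem}\label{generic}
Let $N$ be analytic. For almost every $p\in N$ there are $\theta\in(0,\frac12)$ and $C$ such that, for $\zeta$ near $\Pi K_p$ and $m,\gamma$ small,

(a) $|m^\top|+|\nabla f|\le C(|g|+|\gamma|)$;

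(b) $f+\gamma\cdot A\le C(|g|+|\gamma|^{1+\theta})$;

(c) $f+\gamma\cdot A\le(f+|A|+|\gamma|)^\theta(|g|+|\gamma||A|)$, if $|A|$ is also small.

\noindent We call such points $p$ generic.
\end{lem}

\begin{proof}
(a) By Sard's theorem, almost every $p$ is a regular value of $q$ on every stratum of $f^{-1}(0)$. It suffices to show $|m^\top|\le C|g(\zeta,m,0)|$. Suppose this fails along $\zeta_k\to\zeta_0\in\Pi K_p$. Then $|\nabla f(\zeta_k)|\le C|m_k^\top|$. For $\dot\zeta$ tangent to the stratum of $\zeta_0$, condition $a_f$ gives $\nabla f(\zeta_k)\cdot\dot\zeta=o(|m_k^\top|)$. So a limit of $m_k^\top/|m_k^\top|$ is orthogonal to every $dq(\dot\zeta)$. These vectors fill $T_pN$, which is a contradiction.

(b) Let $Y(\zeta)=\Pi(y\cdot\nabla\omega_\zeta)$. By (\ref{EL}) and scale invariance, $\nabla f\cdot Y=0$. Where $f=0$, the dilates of $\omega_\zeta$ are ground states, and Lemma \ref{reduce} gives $dq(Y)=0$ and $dA(Y)=-A$. Hence, for some $\theta>0$, near $\Pi K$,
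\[
|dq(Y)|+|dA(Y)+A|\le Cf^\theta,\qquad f\le C|\nabla f|^{1+\theta}.
\]
Pairing $g$ with $Y$ gives $|\gamma\cdot A|\le C|g|+Cf^\theta(|\gamma|+|m^\top|)$. Now use (a).

(c) Let $\zeta$ range over a compact semialgebraic neighborhood of $\Pi K$ in $\cO$, let $|m|,|\gamma|\le1$, and put $s=f+|A|+|\gamma|$. First fix $p$ and impose $q(\zeta)=p$. We claim that for each $\delta>0$,
\begin{equation}\label{fiber}
f+\gamma\cdot A\le\delta(|g|+|\gamma||A|)\qquad\text{when $s$ is small}.
\end{equation}
Otherwise the inequality fails along an analytic arc $(\zeta,m,\gamma)(t)$, $t>0$, with $s(0)=0$. Let $l,k\ge1$ be the orders of vanishing of $f$ and $A$. If one of them vanishes identically, take $l=k$. Since $q$ is constant, $f'+\gamma\cdot A'=g\cdot\zeta'$. Multiplying by $t$,
\[
lf+k\,\gamma\cdot A=O(t)(f+|g|+|\gamma||A|).
\]
In particular $f\le C(|g|+|\gamma||A|)$. If $l\ge k$, then (\ref{fiber}) follows for small $t$, because $f\ge0$. If $l<k$, then $|\gamma||A|=o(f)$, so $f=O(t|g|)$ and (\ref{fiber}) follows again. This proves the claim.

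By polynomial boundedness, there is an integer $j$ such that (\ref{fiber}) holds with $\delta=s^{1/j}$ for $s\le1/j$. The set $N_j$ of points $p$ for which a given $j$ works is globally subanalytic, so its boundary in $N$ has measure zero. Thus almost every $p$ is interior to some $N_j$.
\end{proof}

\subsection{splitting off the bubble}

Fix $p\in N$, an isometric embedding $M\subset\Real^L$, and $\iota<1$ much smaller than the injectivity radius. Given $a\in M$, an orthonormal frame at $a$ and $0<\lambda\le1$, the \emph{rescaling} of $u$ is
\[
\hat u(y)=u(\exp_a\lambda y)\quad\text{if }\lambda|y|<\iota,\qquad\hat u(y)=p\quad\text{otherwise}.
\]
Choose $\delta_0$ so that the closed $2\delta_0$-neighborhood of $K$ in $L^2(\sigma)$ contains no constant and is mapped into $\cO$ by $\Pi$. Let $\cU_\eta$ be the set of smooth $u:M\to N$ with
\begin{equation}\label{U}
E(u)<E_0+\eta,\qquad\norm{u-p}<\eta,
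\end{equation}
which have a rescaling at $L^2(\sigma)$ distance less than $\delta_0$ from $K$.

For $u\in\cU_\eta$ we make a canonical choice. If $(x,\lambda)$ is the barycenter of $|\nabla u|^4dv$, let $a$ be the point of $M$ nearest to $x$. With the corresponding rescaling, put
\[
\zeta=\Pi\hat u,\qquad\omega=\omega_\zeta,\qquad\hp=\hat u-\omega,\qquad\text{so that}\quad\nabla f=\Lambda\Pi\hp .
\]
From now on $x$ denotes normal coordinates at $a$. Functions of $y$ are also regarded as functions of $x=\lambda y$, and then $J$ is the density of $\sigma$ with respect to $dx$. Define
\[
W=\chi_\iota(\omega-q),\qquad b=u-W,\qquad\phi=u-\omega=b-q\quad\text{on }B_\iota .
\]

\begin{lem}\label{split}
For small $\eta$ these objects are well defined and continuous in $u\in\cU_\eta$, up to the choice of frame. As $\eta\to0$, uniformly on $\cU_\eta$,
\[
\lambda\to0,\quad\dist_{L^2(\sigma)}(\hat u,K)\to0,\quad\norm{b-p}_{H^2}\to0,\quad E(u)\to E_0 .
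\]
Moreover, for small $\eta$, the set $\cU_\eta$ is open and closed in the $H^2$ topology among smooth maps satisfying (\ref{U}).
\end{lem}

\begin{proof}
Take $u_k\in\cU_{\eta_k}$ with $\eta_k\to0$, and rescalings as in the definition. Their scales tend to $0$, since otherwise a subsequence of the rescalings would tend to $p$. A subsequence converges in $L^2(\sigma)$ and weakly in $H^2_{loc}$. The limit $\omega$ has $\cE(\omega)\le E_0$, so it is a ground state by Lemma \ref{reduce}. If $W_k$ is formed from this $\omega$ and these scales, then
\[
E(u_k-W_k)=E(u_k)+E(W_k)-\ip{\triangle_Mu_k}{\triangle_MW_k}\le E_0+E_0-2E_0+o(1).
\]
So the rescaled measures $|\nabla u_k|^4dv$ converge to $|\nabla\omega|^4dy$ without loss of mass, and the barycenters converge. The canonical rescalings therefore converge to an element of $K$, and the limits follow.

Openness is clear. Along an $H^2$ convergent sequence in $\cU_\eta$ the scales $\lambda$ stay away from $0$, and $\dist(\hat u,K)\le\delta_0/2$. This gives closedness.
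\end{proof}

In normal coordinates $P-\triangle^2=O(|x|^2)\nabla^4+O(|x|)\nabla^3+O(1)\nabla^2+O(1)\nabla$. So by (\ref{tail}), for every $\psi$,
\begin{equation}\label{PW}
\ip{PW}\psi=\int_{B_\iota}\triangle^2\omega\cdot\psi\,dx+\ip{\mathfrak e}\psi,\qquad|\mathfrak e|\le\frac{C\lambda}{(\lambda+|x|)^3}.
\end{equation}
In particular $\norm{\mathfrak e}\le C$ and $\norm{\mathfrak e}_{L^{5/4}}\le C\lambda$. The interaction of the bubble with $v:M\to\Real^d$ is
\[
I(v)=\int_{B_\iota}\triangle^2\omega\cdot(v-v(a))\,dx .
\]
Since $|\triangle^2\omega|\le CJ$,
\begin{equation}\label{I}
I(v)=\lambda A\cdot\nabla v(a)+O(\lambda^s\norm v_{C^s})\qquad(1\le s\le2).
\end{equation}

\begin{lem}\label{expand}
Let $u\in\cU_\eta$, and let $v:M\to\Real^d$ be smooth, with the same mean as $u$ or as $b$. Put $\mathrm{err}=C\lambda^2(|\log\lambda|+\norm v_{C^1}^2)$. Then
\begin{equation}\label{high}
\Lambda\norm{(1-\Pi)\hp}_\sigma^2\le\tfrac14E(b-v)+\mathrm{err}
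\end{equation}
and
\begin{equation}\label{twosided}
\begin{split}
\norm\hp_\sigma^2+\tfrac12E(b-v)-\mathrm{err}&\le E(u-v)-E_0-f+I(v)\\
&\le C\norm\hp_\sigma^2+2E(b-v)+\mathrm{err}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The mean of $h=b-v$ is $O(\lambda)$, so $\norm h_{H^2}^2\le C(M)E(h)+C\lambda^2$. On all of $\Real^4$,
\[
\hp(y)=(\chi_\iota h)(\lambda y)+v(a)-q+O\big(\lambda|y|(1+\norm v_{C^1})\big).
\]
Thus (\ref{gap}) gives (\ref{high}) if $c_M$ is small. By (\ref{PW}) and $\int\triangle^2\omega=0$,
\begin{align*}
E(W)&=\cE(\omega)+O(\lambda^2|\log\lambda|),\\
\ip{PW}h&=\int\cP\omega\cdot\hp\,d\sigma-I(v)+O(\mathrm{err}+\lambda\norm h_{H^2}).
\end{align*}
Expanding $E(u-v)=E(W+h)$ and using (\ref{EL}), we find that the middle term of (\ref{twosided}) is
\[
\tfrac\Lambda2\norm{\Pi\hp}_\sigma^2+\int n_\zeta\cdot\hp\,d\sigma+E(h)+O(\mathrm{err}+\lambda\norm h_{H^2}).
\]
Now use $|n_\zeta\cdot\hp|\le C_0|\hp|^2$ and (\ref{high}).
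\end{proof}

\section{bounding the energy at small scales}\label{sec:scale}

For $u:M\to\Real^d$ and $r>0$ let $u_r=(1+r^4P)^{-1}u$ and
\begin{equation}\label{H}
H(u,r)=\min_v\Big\{E(u-v)+\frac{r^4}2\norm{Pv}^2\Big\}=\frac12\ip{Pu}{u-u_r}.
\end{equation}
The minimum is attained at $v=u_r$. The number $H(u,r)$ measures the energy at scales below $r$. It is $E$ minus its Moreau--Yosida regularization in the ambient linear space; compare \cite{AGS}. Differentiating in $r$, and in $t$ along (\ref{flow}), gives
\begin{equation}\label{dH}
\partial_rH=2r^3\norm{Pu_r}^2,\qquad\partial_tH=\ip{Pu_r}\tau-\norm\tau^2\le\tfrac12\norm{Pu_r}^2-\tfrac12\norm\tau^2 .
\end{equation}
Consequently
\begin{equation}\label{mono}
H(u(t),r)\le H\big(u(0),(r^4+t)^{1/4}\big).
\end{equation}
A different monotonicity formula for (\ref{flow}), on $\Real^n$, is given in \cite{MN}.

We will propagate the barrier
\begin{equation}\label{barrier}
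H(u,\rho)\le E_0+\rho^{2\beta}\qquad\text{for all }\rho>0
\end{equation}
along the flow while raising $\beta$ from below $1$ to above $1$. The next theorem says that the barrier can be touched only when the bi-tension is large.

\begin{thm}\label{touch}
Let $N$ be analytic and $p$ generic. There are $\eps\in(0,\frac1{10})$ and $\eta,r_0>0$ with the following property. Suppose that $u\in\cU_\eta$ satisfies (\ref{barrier}) with $|\beta-1|\le\eps$, and that equality holds at some $\rho=r\le r_0$. Then
\[
\norm{\tau(u)}^2>\tfrac32r^{2\beta-4}.
\]
\end{thm}

\subsection{consequences of the barrier}

Put $D(u,\rho)=\rho^2\norm{Pu_\rho}=\rho^{-2}\norm{u-u_\rho}$. Note that $\norm{Pu_\rho}$ decreases in $\rho$ and that $D^2\le2H$. The difference $w=u_\rho-u_{2\rho}$ satisfies $\rho^{-2}\norm w+\rho^2\norm{Pw}\le CD(u,\rho)$. By Sobolev embedding at scale $\rho\le1$,
\begin{equation}\label{dyadic}
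\rho^s\norm w_{C^s}+\rho\norm{\nabla^2w}_{L^4}\le C_sD(u,\rho)\qquad(0\le s<2).
\end{equation}
We estimate $u_\rho$ by summing this over the scales $2^j\rho\le1$. The remaining term is bounded in $H^4$ by $C\norm u$. In particular, $[b]_\rho=\norm{\nabla^2b}_{L^2(B_\rho)}+\norm{\nabla b}_{L^4(B_\rho)}$ satisfies
\begin{equation}\label{morrey}
[b]_\rho\le C\rho+C\sum_{j\ge0,\ 2^j\rho\le1}2^{-j}H(b,2^j\rho)^{1/2}.
\end{equation}
Let $|\phi|_\rho$ be the $H^2(B_1)$ norm of $\phi(\rho\,\cdot)$. Below, sums over $\rho$ run through $\lambda,2\lambda,4\lambda,\dots$. The Poincar\'e inequality gives, for dyadic $R$,
\begin{equation}\label{chain}
|\phi|_R\le C\norm\hp_\sigma+C\sum_{\rho\le R}[b]_\rho .
\end{equation}
For $\lambda\le R\le\iota/32$ set
\[
\cN(R)=\norm\hp_\sigma+\sum_{\rho\le32R}|\phi|_\rho .
\]

\begin{lem}\label{conseq}
Let $\eta$ be small and let $u\in\cU_\eta$ satisfy (\ref{barrier}) with $|\beta-1|\le\eps<\frac1{10}$. Then, with constants depending on $\eps$:

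(a) $\cN(R)\le C(R+\sqrt\lambda)^{1-2\eps}$.

(b) $\dist(\zeta,\Pi K_p)\to0$ as $\eta\to0$, uniformly in $u$ and $\beta$.

(c) If $\beta=1+\eps$ and $\rho_*=\lambda^{1/2-\eps/4}$, then
\[
\norm{u_{\rho_*}}_{C^{1+\eps/4}}\le C,\qquad A\cdot\nabla u_{\rho_*}(a)\ge-C\lambda^{\eps/4}.
\]
\end{lem}

\begin{proof}
Let $G(\rho)=1+\sup_{\rho\le\rho'\le1}\norm{u_{\rho'}}_{C^1}$. Use (\ref{twosided}) with $v=u_\rho$, and use $u_\rho$ as a competitor for $H(b,\rho)$. This gives
\begin{equation}\label{L}
f+\norm\hp_\sigma^2+\tfrac12H(b,\rho)+\tfrac14D(u,\rho)^2\le\rho^{2\beta}+I(u_\rho)+C\lambda^2\big(|\log\lambda|+G(\rho)^2\big).
\end{equation}
Since $D\le C$, we have $G(\rho)\le C/\rho$. So for $\sqrt\lambda\le\rho\le1$ the right side is at most $\rho^{2\beta}+C\lambda G(\rho)$. Summing (\ref{dyadic}) gives $G(\rho)\le C\rho^{-\eps}+CG(\rho)^{1/2}$, so $G(\rho)\le C\rho^{-\eps}$. The left side of (\ref{L}) is therefore at most $C\rho^{2-2\eps}$ in this range. By (\ref{morrey}), $\norm\hp_\sigma+[b]_\rho\le C(\rho+\sqrt\lambda)^{1-\eps}$ for all $\rho\le\iota$. Now (\ref{chain}) gives (a).

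By (a), the mean of $b$ on a small fixed ball $B_R$ is close to $q$. By Lemma \ref{split} it tends to $p$. So $q\to p$, which gives (b).

If $\beta=1+\eps$, the same summation gives $G(\sqrt\lambda)\le C$. Hence $D(u,\rho)\le C(\rho^{1+\eps}+\sqrt\lambda)\le C\rho^{1+\eps/2}$ for $\rho_*\le\rho\le1$, and the H\"older bound follows from (\ref{dyadic}). Finally (\ref{L}) gives $I(u_{\rho_*})\ge-C\lambda^{1+\eps/4}$, and we apply (\ref{I}).
\end{proof}

\subsection{estimates at a touching scale}

We now begin the proof of Theorem \ref{touch}. Fix a small $\alpha\le\min\{\theta^2/4,1/100\}$, to be chosen at the end in terms of $M$ and $N$. Then fix $\eps$ much smaller than $\alpha$. If the theorem fails, there is a sequence of maps satisfying its hypotheses with $\eta\to0$, $r\to0$ and
\begin{equation}\label{T}
\norm\tau^2\le\tfrac32T^2,\qquad T:=r^{\beta-2}.
\end{equation}
We drop the index of the sequence. We write $X\preceq Y$ if $X\le r^{-k\eps}Y$ far along the sequence, for an absolute constant $k$. This absorbs constants and powers of $|\log r|$. By the choice of $\eps$, a quantity $\preceq r^{2+\alpha}$ is $o(r^{2\beta})$, and a quantity $\preceq r^{\alpha-1}$ is $o(T)$. We use two intermediate radii,
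\[
R_1=r^{9/8},\qquad R_2=r^{1+\alpha}.
\]

\begin{lem}\label{first}
We have $\norm{Pu_r}^2=\beta T^2$, and $\lambda^2\le Cr^4T$ with $C=C(M,N)$. Moreover
\[
\lambda\preceq r^{3/2},\qquad f+\lambda|A|\preceq r^2,\qquad\cN(r)\preceq r,\qquad H(b,\rho)\preceq\rho^2\quad(r\le\rho\le1).
\]
\end{lem}

\begin{proof}
The two sides of (\ref{barrier}) have the same derivative at $r$, which gives the first identity. For $\rho\ge2r$, (\ref{dH}) gives
\[
\tfrac12(\rho^4-r^4)\norm{Pu_\rho}^2\le H(u,\rho)-H(u,r)\le\rho^{2\beta}.
\]
So $D(u,\rho)\le C\rho^\beta$ for $r\le\rho\le1$. For these $\rho$, (\ref{dyadic}) yields
\[
\norm{u_\rho}_{C^{1/2}}\le C,\qquad\norm{u_\rho}_{C^1}\preceq1,\qquad\norm{u_\rho}_{C^{2-\eps}}\preceq r^{-1}.
\]
Thus $u_r$ is almost constant at scale $\lambda$, while $\hat u$ is close to $K$. Hence $\lambda^2\le C\norm{u-u_r}\le Cr^4T$. Now (\ref{L}) and (\ref{I}) give
\begin{equation}\label{pre}
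f+\norm\hp_\sigma^2+H(b,\rho)\preceq\rho^2+\lambda|A|\qquad(r\le\rho\le1).
\end{equation}
For every $\psi$,
\begin{equation}\label{moment}
|\ip{PW}\psi|\le(\norm{Pu_r}+\norm{Pb_r})\,\norm{(1+r^4P)\psi}.
\end{equation}
Take $\psi=\chi_rx_i$, times a constant vector. By (\ref{PW}),
\[
\lambda|A|\le Cr^3(T+\norm{Pb_r})+C\lambda^4r^{-3}\preceq r^2+rH(b,r)^{1/2}.
\]
With (\ref{pre}) this gives $\lambda|A|\preceq r^2$, and then the bounds on $f$ and $H$. If $\lambda\ge r^3$, there are $O(|\log r|)$ dyadic scales, and $\cN(r)\preceq r$ follows from (\ref{morrey}) and (\ref{chain}). If $\lambda<r^3$, it follows from Lemma \ref{conseq}(a).
\end{proof}

On $B_{2r}$ write
\begin{equation}\label{phi}
\triangle^2\phi=\tau'+\nu,\qquad\tau'=\tau+(\triangle^2-P)u,\qquad\nu=\mu-\triangle^2\omega,
\end{equation}
where $\mu=\mu(u)$. Let $\nu_1$ be the function on $M$ with $\ip{\nu_1}\psi=\int\chi_{R_1}\nu\cdot\psi\,dx$.

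\begin{lem}\label{force}
We have $\norm{\tau'}_{L^2(B_{2r})}\le CT$ and $\norm{Pb-\tau-\nu_1}=o(T)$. For $R_1\le R\le r$,
\begin{equation}\label{muphi}
C_N\int_{B_{2R}}|\mu||\phi|^2dx\le C_0\norm\hp_\sigma^2+C\cN(R)^{5/2}+CR^2\cN(R)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_\rho=B_{2\rho}\setminus B_\rho$ for dyadic $\rho>\lambda$, and $\Omega_\lambda=B_{2\lambda}$. Let $\Omega'_\rho$ be a slight enlargement. By (\ref{tail}),
\[
e_\rho:=\norm{\nabla^2u}_{L^2(\Omega'_\rho)}+\norm{\nabla u}_{L^4(\Omega'_\rho)}\le C\Big(\frac{\lambda|A|}\rho+\frac{\lambda^2}{\rho^2}+[b]_{4\rho}\Big).
\]
Since $b\to p$ in $H^2$, (\ref{epsreg}) applies on balls in $\Omega_\rho'$ whose radius is a small fixed multiple of $\rho$. So the scaled $H^4$ norm of $u$ minus its mean on $\Omega_\rho$ is at most $C(e_\rho+\rho^2\norm\tau_{L^2(\Omega'_\rho)})$. These numbers have bounded sum over $\rho\le2r$. This gives $\norm{(\triangle^2-P)u}_{L^2(B_{2r})}\le C$, and hence the bound on $\tau'$.

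The normal force $\mu$ is a sum of products of at least two derivatives of $u$, of total order at most four, with coefficients smooth in $u$. The Gagliardo--Nirenberg inequalities give
\[
\norm\mu_{L^2(\Omega_\rho)}\le Ce_\rho\big(\norm\tau_{L^2(\Omega'_\rho)}+\rho^{-2}e_\rho\big).
\]
For $\rho\ge R_1/2$ we have $e_\rho=o(1)$ uniformly, and $\rho^{-2}e_\rho^2\preceq r^{-3/4}$ by Lemma \ref{first} and (\ref{morrey}). At a fixed distance from $a$ the same argument applies at unit scale. So the $L^2$ norm of $\mu$ outside $B_{R_1}$ is $o(T)$. That of $\triangle^2\omega$ is at most $C\lambda^4R_1^{-6}\preceq r^{-3/4}$. The term $\mathfrak e$ in (\ref{PW}), and the term $O(|x|^2)\chi_{R_1}\nu$ due to the volume form, are bounded in $L^2$. Since $Pb=\tau+\mu-PW$, the second assertion follows.

On bounded subsets of $H^4$, the map $u\mapsto\mu(u)$ is Lipschitz from $H^3$ to $L^2$. Interpolating between $H^2$ and $H^4$, for $\rho\le2r$,
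\[
\rho^2\norm{\mu(u)-\mu(\omega)}_{L^2(\Omega_\rho)}\le C|\phi|_{2\rho}^{1/2}.
\]
Also $|\mu(\omega)|\le|P\omega|\le J|\cP\omega|+C\lambda(\lambda+|x|)^{-3}$. Summing over $\rho$ gives (\ref{muphi}).
\end{proof}

\subsection{the balance of forces}

The outer part of $u$ acts on the bubble through a force $m$ and a field $\gamma$. For $R_1\le R\le r$ define
\[
\mathcal B_R(Z)=\int\phi\cdot[\triangle^2,\chi_R]Z\,dx-\int\chi_R\tau'\cdot Z\,dx,
\]
where the commutator is supported in $B_{2R}\setminus B_R$. Define $m_R$ and $\gamma_R$ by
\[
\mathcal B_R\Big(\dot q+\frac{\lambda\dot Ax}{8\pi^2|x|^2}\Big)=m_R\cdot\dot q+\gamma_R\cdot\dot A\qquad(\dot q\in\Real^d,\ \dot A\in\Real^{d\times4}).
\]
By (\ref{phi}), $m_R=\int\chi_R\nu\,dx$. Directly from the definition,
\begin{equation}\label{mgamma}
|m_R|+\frac R\lambda|\gamma_R|\le C(\cN(R)+R^2T).
\end{equation}

\begin{lem}\label{balance}
With $\cN=\cN(R)$,
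\[
|g(\zeta,m_R,\gamma_R)|\preceq\cN^2+R^4r^{-2}+r^{5/2}+\lambda^{2-\eps}(R^{-2}\cN+r^{-1}).
\]
\end{lem}

\begin{proof}
Let a dot denote the derivative in a unit direction $\dot\zeta\in V$. Put $Z=\dot\omega$ and $n=n_\zeta$. By (\ref{EL}),
\[
\triangle^2\omega=J(n+\nabla f),\qquad\triangle^2Z=J\big(\dot n+\Lambda(\dot\zeta-\Pi Z)\big).
\]
Insert these in the identity
\[
\mathcal B_R(Z)=\int\chi_R(\nu\cdot Z-\phi\cdot\triangle^2Z)\,dx .
\]
Consider first the terms which contain none of $\mu,n,\dot n$. Without the cut-off they add up to
\[
-\int\nabla f\cdot Z\,d\sigma-\Lambda\int\hp\cdot(\dot\zeta-\Pi Z)\,d\sigma=-\nabla f\cdot\dot\zeta,
\]
because $\Lambda\Pi\hp=\nabla f$. Lemma \ref{first}, (\ref{morrey}) and (\ref{chain}) give $|\nabla f|\preceq r$ and $|\phi|_\rho\preceq r+\rho$. So removing the cut-off costs $\preceq(\lambda/R)^4r\preceq r^{5/2}$.

Since $n\cdot Z=0$, the other terms are $\int\chi_R(\mu\cdot Z-J\dot n\cdot\phi)$. Let $\phi^\top$ be the part of $\phi$ tangent at $\omega$. By symmetry of the second fundamental form,
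\[
\psi:=dQ_\omega(\phi^\top)Z=dQ_\omega(Z)\phi^\top .
\]
We have $\mu\cdot Z=\mu\cdot(Q(u)-Q(\omega))Z$ and $\dot n=dQ_\omega(Z)n+Q(\omega)\dot n$. With (\ref{normal}), these give
\[
\mu\cdot Z-J\dot n\cdot\phi=(\mu-Jn)\cdot\psi+O\big((|\mu|+J)|\phi|^2\big).
\]
The error has integral $O(\cN^2)$ by (\ref{muphi}). Further, $\mu-Jn=\triangle^2\phi-\tau'+J\nabla f$. The field $\psi$ is linear in $\phi$, with coefficients whose $j$-th derivatives are $O((\lambda+|x|)^{-j})$. Integrating by parts twice,
\[
\Big|\int\chi_R(\mu-Jn)\cdot\psi\,dx\Big|\le C\cN^2+CR^2T\cN .
\]
It remains to replace $Z$ in $\mathcal B_R(Z)$ by the first two terms of (\ref{tail}). This costs at most $C\lambda^2(R^{-2}\cN+T|\log\lambda|^{1/2})$.
\end{proof}

The next lemma uses the genericity of $p$ to show that the force is small.

\begin{lem}\label{improve}
$\norm{Pb_{R_2}}\le\norm\tau+o(T)$, and $E(b-b_{R_2})+\norm\hp_\sigma^2\preceq r^{2+4\alpha}$.
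\end{lem}

\begin{proof}
Take $R=R_1$ and write $m,\gamma$ for $m_R,\gamma_R$. Lemma \ref{balance} and (\ref{mgamma}) give $|g|\preceq r^{7/4}$, $|\gamma|\preceq r^{11/8}$ and $m\to0$. By Lemma \ref{conseq}(b) we may apply Lemma \ref{generic}(a), and we get
\begin{equation}\label{gradf}
|m^\top|+|\nabla f|\preceq r^{11/8}.
\end{equation}
On $B_{2R}\setminus B_R$ we have $|Q(q)\phi|\le C|\phi|(|\phi|+\lambda/R)$. So the definition of $m$ gives $|Q(q)m|\le C\cN(\cN+\lambda/R)+CR^2T\preceq r^{5/4}$. Hence $|m|\preceq r^{5/4}$.

For a smooth $\psi$, write $\psi=\psi(a)+(\psi-\psi(a))$ and use $\nu=\triangle^2\phi-\tau'$ on the second part. This yields
\begin{equation}\label{nu}
|\ip{\nu_1}\psi|\preceq r^{5/4}|\psi(a)|+r^{17/8}\big(\norm{\nabla\psi}_{L^\infty}+\norm{\nabla^2\psi}_{L^4}\big).
\end{equation}
Take $\psi=w_{R_2}$ with $\norm w=1$. Then $|\psi|\le CR_2^{-2}$ and the bracket is at most $CR_2^{-3}$. By duality, $\norm{(\nu_1)_{R_2}}\preceq r^{-7/8-3\alpha}$, which is $o(T)$. The first assertion now follows from Lemma \ref{force}.

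Together with Lemma \ref{first}, it gives
\begin{equation}\label{Pb}
\norm{Pb_\rho}\preceq\min\{r^{-1},\rho^{-1}\}\qquad(R_2\le\rho\le1).
\end{equation}
So $\norm{b_{R_2}}_{C^1}+\norm{\nabla^2b_{R_2}}_{L^4}\preceq1$ by (\ref{dyadic}). Put $h=b-b_{R_2}$, so that $\norm h\le CR_2^4T$. Averaging $\phi=h+b_{R_2}-q$ over $B_{R_2}$ shows $|b_{R_2}(a)-q|\preceq r$. By Lemma \ref{force},
\[
2E(h)\le\ip{Pb}h\le CR_2^4T^2+\ip{\nu_1}\phi-\ip{\nu_1}{b_{R_2}-q}.
\]
The last term is $\preceq r^{17/8}$ in absolute value, by (\ref{nu}). For the middle term, recall that $\nu=\mu-Jn_\zeta-J\nabla f$, with $\mu$ normal at $u$ and $n_\zeta$ normal at $\omega$. By (\ref{normal}) and (\ref{muphi}),
\[
\ip{\nu_1}\phi\le\Lambda\norm\hp_\sigma^2+|\nabla f|^2+C\cN^{5/2}+CR_1^2\cN^2 .
\]
By (\ref{high}) and (\ref{gradf}), $\Lambda\norm\hp_\sigma^2$ is at most $\frac14E(h)$ plus a term $\preceq r^{11/4}$. Absorbing $\frac14E(h)$ gives the second assertion.
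\end{proof}

\subsection{proof of Theorem \ref{touch}}

Let $v$ be the projection of $b_{R_2}$ to the eigenspaces of $P$ with eigenvalue at most $R_2^{-4}$. We show that $v$ is too good a competitor in (\ref{H}). By Lemma \ref{improve},
\[
\norm{Pv}\le\norm\tau+o(T),\qquad\norm{b-v}\le CR_2^4T,\qquad E(b-v)\preceq r^{2+4\alpha}.
\]
Split $v$ into dyadic spectral pieces $v^\rho$ with $P\sim\rho^{-4}$, $R_2\le\rho\le1$, and a low frequency part bounded in $C^3$. Then $\norm{v^\rho}_{C^j}\le C\rho^{2-j}\norm{Pv^\rho}$ and $\norm{Pv^\rho}\le C\norm{Pb_\rho}$. We obtain
\begin{equation}\label{v}
\norm v_{C^1}\preceq1,\qquad\norm v_{C^2}\le C(M)\,T\sqrt{\alpha|\log r|},\qquad\norm v_{C^3}\le CT/R_2 .
\end{equation}
For the middle bound, use (\ref{Pb}) when $\rho\ge r^{1-\alpha}$, and the Cauchy--Schwarz inequality on the remaining $O(\alpha|\log r|)$ pieces.

Since $r^4T^2=r^{2\beta}$, (\ref{H}), (\ref{twosided}) and (\ref{T}) give
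\begin{equation}\label{goal}
r^{2\beta}=H(u,r)-E_0\le f-I(v)+\big(\tfrac34+o(1)\big)r^{2\beta}.
\end{equation}
With $A_{ij}=\int y_iy_j\triangle_y^2\omega\,dy$, Taylor expansion gives
\[
I(v)=\lambda A\cdot\nabla v(a)+\tfrac12\lambda^2A_{ij}\cdot\partial_{ij}v(a)+O(\lambda^3\norm v_{C^3}).
\]
The remainder is $\preceq r^{5/2-\alpha}$. We treat the other two terms in turn.

\emph{The second order term.} In (\ref{moment}) take $\psi=\chi_rx_ix_j\log(r/\sqrt{\lambda^2+|x|^2})$, times a constant vector, and put $\ell=\log(r/\lambda)\ge\frac13|\log r|$. Then
\[
\norm\psi\le Cr^4,\qquad\norm{P\psi}\le C\sqrt\ell,\qquad\int\triangle^2\omega\,\psi\,dx=\lambda^2(\ell A_{ij}+O(1)).
\]
Also $\norm{Pu_r}+\norm{Pb_r}\le4T$ and $\lambda^2\le Cr^4T$. Hence $\lambda^2|A_{ij}|\le Cr^4T/\sqrt\ell$. By (\ref{v}), the second order term is at most $C_1\sqrt\alpha\,r^{2\beta}$ in absolute value. Here $C_1$ depends only on $M$ and $N$, and we choose $\alpha$ so that $C_1\sqrt\alpha\le\frac18$.

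\emph{The first order term.} Take $R=R_2$ and $\gamma=\gamma_R$. Let $\phi_1$ be the affine Taylor polynomial of $v-q$ at $a$. Then $R^{-2}\norm{\phi-\phi_1}_{L^2(B_{2R})}\preceq R^2/r$. The field $Y=\lambda\dot Ax/(8\pi^2|x|^2)$ satisfies $\triangle^2Y=-\lambda\dot A\nabla\delta$, where $\delta$ is the Dirac mass, and $\triangle^2(\chi_RY)$ annihilates affine functions. Thus $\int\phi_1\cdot[\triangle^2,\chi_R]Y=-\lambda\dot A\cdot\nabla v(a)$. It follows that
\begin{equation}\label{gamma}
|\gamma+\lambda\nabla v(a)|\preceq\lambda r^\alpha,\qquad|\gamma|\preceq\lambda .
\end{equation}
Since $\lambda|A|\preceq r^2$, we may replace $-\lambda A\cdot\nabla v(a)$ by $\gamma\cdot A$, with an error $\preceq r^{2+\alpha}$.

Next, $\cN(R)\preceq r^{1+\alpha}$. For $\lambda<r^3$ this is Lemma \ref{conseq}(a). For $\lambda\ge r^3$ it follows from (\ref{chain}), Lemma \ref{improve} and
\[
[b]_{32R}\le C\big(E(b-v)^{1/2}+R\norm v_{C^1}+R^2\norm v_{C^2}\big)\preceq r^{1+\alpha}.
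\]
So Lemma \ref{balance} gives
\[
|g(\zeta,m_R,\gamma)|\preceq r^{2+2\alpha}+\lambda^{2-\eps}r^{-1-\alpha}.
\]
If $\lambda\le r^{2-\theta/2}$, then Lemma \ref{generic}(b) yields
\[
f+\gamma\cdot A\preceq r^{2+2\alpha}+r^{3-\theta-\alpha}+r^{(2-\theta/2)(1+\theta)}\preceq r^{2+\alpha}.
\]
If $\lambda>r^{2-\theta/2}$, then Lemma \ref{first} and (\ref{gamma}) give $f+|A|+|\gamma|\preceq r^{\theta/2}$ and $|g|+|\gamma||A|\preceq r^{2-\alpha}$. So Lemma \ref{generic}(c) yields
\[
f+\gamma\cdot A\preceq r^{2-\alpha+\theta^2/2}\le r^{2+\alpha}.
\]
In both cases (\ref{goal}) becomes $1\le\frac18+\frac34+o(1)$. This contradiction proves Theorem \ref{touch}.\qed

\section{proof of the main theorem}\label{sec:proof}

Smooth solutions of (\ref{flow}) are unique, and they depend continuously on the initial map on compact intervals of existence. They satisfy $\frac d{dt}E=-\norm\tau^2$, so
\begin{equation}\label{move}
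\norm{u(t)-u(0)}^2\le t\big(E(u(0))-E(u(t))\big).
\end{equation}
By Lemma \ref{split}, a flow starting in $\cU_\eta$ stays there as long as (\ref{U}) holds.

\subsection{when the ground states miss a point}

We use the no neck theorem \cite[Theorem 2.1]{LY}. It concerns maps from a ball of the round $S^4$ to $N$, with bounded energy and with bi-tension bounded in $L^2$, which converge weakly with exactly one bubble, at scales $\lambda_k$. It states that the oscillation on $B_\delta\setminus B_{R\lambda_k}$ tends to zero as $k\to\infty$, $R\to\infty$ and $\delta\to0$.

\begin{proof}[Proof of Theorem \ref{open}]
Let $p$ lie on no ground state. The open set $\cU_\eta$ is nonempty. Indeed, put a very concentrated ground state in $B_{\varsigma^2}$, cut off to the constant $\omega(\infty)$. Use the constant $p$ outside $B_\varsigma$. Join the two values by a path parametrized by $\log|x|/\log\varsigma$. As in \cite[Section 4]{LY}, this neck has energy $O(1/|\log\varsigma|)$.

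We claim that for small $\eta$ no flow starting in $\cU_\eta$ is smooth on $[0,\eta]$. Suppose this fails along a sequence $\eta\to0$, and put $r=\eta^{1/4}$. By (\ref{move}) the flows stay in $\cU_{C\sqrt\eta}$. By Lemma \ref{split} they lose energy $o(1)$. Using (\ref{move}) again, we find a time at which
\[
r^2\norm\tau\to0,\qquad r^{-2}\norm{u-p}\to0 .
\]
Since $\lambda^2\le C\norm{u-p}$, we have $\lambda/r\to0$. By Lemma \ref{split}, a subsequence of the maps $u(\exp_arx)$ on $B_1$ converges weakly to $p$, with exactly one bubble $\omega\in K$.

The rescaled metrics and the round metric are all of the form $\delta_{ij}+O(|x|^2)$. As in the first paragraph of the proof of Lemma \ref{force}, changing from one to the other alters $\tau$ by a term bounded in $L^2$; here $\sum e_\rho^2\le C$ by Hardy's inequality. So the no neck theorem applies. By (\ref{epsreg}), the convergence to $p$ away from the origin and the convergence to $\omega$ are locally uniform. Hence $\omega(\infty)=p$, a contradiction.
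\end{proof}

\subsection{when the ground states fill the target}

Now let $N$ be analytic. By Theorem \ref{open} and the rotation invariance of $K$, we may assume that $q(\Pi K)=N$. Every value of a nonconstant smooth map on $S^4$ is a limit of values taken at points where its differential is nonzero. So the subanalytic set $q(\Pi K\cap\{A\ne0\})$ is dense in $N$, and therefore has interior points. Fix a generic $p$ in it.

The group $O(4)$ acts on $V$ and preserves $\Pi K_p$. Let $\mathcal V\to M$ be the vector bundle with fiber $V$ associated with the orthonormal frames, and $X\subset\mathcal V$ the subbundle with fiber $\Pi K_p$. A point of $X$ is a pair $(a,\omega)$, where $\omega$ is a normalized ground state on $T_aM$ with value $p$ at infinity. Lemma \ref{split} gives a continuous map
\[
\Phi:\cU_\eta\to\mathcal V,\qquad\Phi(u)=(a,\zeta).
\]

\begin{lem}\label{cycle}
$X$ is a compact polyhedron. There is a point $z_*=(a_*,\omega_*)\in X$, with $A_*=A(\omega_*)\ne0$, which lies in the image of every map $X\to X$ homotopic to the identity.
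\end{lem}

\begin{proof}
The frame bundle is isomorphic to that of an analytic metric. So we may regard $X$ and $X_0=X\cap\{A=0\}$ as compact analytic sets, and triangulate the pair \cite{Lo}. The set $X\setminus X_0$ is nonempty; let $k$ be its dimension.

We claim that the sum of the $k$-simplices not contained in $X_0$ is a cycle mod $2$. This is a local statement. At a given point, let $X'$ be the union of the irreducible components of the germ of $X$ which are not contained in $X_0$. Each of them meets $X_0$ in a germ of smaller dimension. So $\dim X'\le k$ and $\dim(X'\cap X_0)<k$. Our chain is thus locally the sum of all $k$-dimensional pieces of the analytic set $X'$. It is a cycle by the theorem of Borel and Haefliger \cite{BH} that real analytic sets have fundamental classes mod $2$.

Take $z_*$ interior to one of these simplices. The class of the cycle has nonzero image in $H_k(X,X\setminus\{z_*\};\mathbb Z_2)$. So it cannot be represented in $X\setminus\{z_*\}$.
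\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for some $\eta$ all flows with initial energy below $E_0+\eta$ are smooth on $[0,\eta]$. We are free to decrease $\eta$. Choose a smooth $\xi:M\to T_pN$ with $\nabla\xi(a_*)=-A_*$. For small $\kappa>0$ put
\[
v^a=\pi\big(p+\kappa(\xi-\xi(a))\big).
\]
Then $\nabla v^a=\kappa\nabla\xi+O(\kappa^2)$, uniformly in $a$. We fix first $\eta$, then $\kappa$, and finally let a third parameter $\delta$ tend to $0$.

We claim that for each small $\delta$ there is a continuous family of smooth maps $u^z_0\in\cU_{\eta/2}$, indexed by $z=(a,\omega)\in X$, such that

(1) $\Phi(u^z_0)$ is within $\eta$ of $z$, and $\norm{u^z_0-v^a}\le\delta$;

(2) $H(u^z_0,r)<E_0+r^{2-2\eps}$ for all $r>0$;

(3) $H(u^z_0,r)\le E_0+\frac14(\delta+r^4)$ for $r\le2$.

Assume this for the moment, and let $u^z(t)$ be the flows. By (\ref{move}) they stay in $\cU_\eta$ for $0\le t\le\delta$. Put $\beta(t)=1-\eps+2\eps t/\delta$. We show that
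\begin{equation}\label{alltime}
H(u^z(t),r)<E_0+r^{2\beta(t)}\qquad(0\le t\le\delta,\ r>0).
\end{equation}
For $t=0$ this is (2). For $r\ge1$ it follows from $H\le E$. For $\delta^{1/3}\le r\le1$, (\ref{mono}) and (3) give $H\le E_0+\frac34r^3$. For each $z$, smoothness gives $H\to0$ as $r\to0$, uniformly in $t$. So if (\ref{alltime}) fails, there is a first time at which equality holds, at some $r<\delta^{1/3}$. At that point $\norm{Pu_r}^2=\beta r^{2\beta-4}$ and $\partial_tH\ge-2\beta'|\log r|r^{2\beta}$. By (\ref{dH}),
\[
\norm\tau^2\le\big(\beta+8\eps\delta^{-1}r^4|\log r|\big)r^{2\beta-4}\le\tfrac32r^{2\beta-4}
\]
for small $\delta$. This contradicts Theorem \ref{touch}, and (\ref{alltime}) is proved.

By Lemma \ref{conseq}(b), the points $\Phi(u^z(t))$ are as close to $X$ as we wish if $\eta$ is small. Compose with a retraction of a neighborhood onto $X$. We get a homotopy of maps $X\to X$. By (1), its initial map is close to the identity, and hence homotopic to it. By Lemma \ref{cycle}, there is $z$ such that, for $u=u^z(\delta)$, the point $\Phi(u)=(a,\zeta)$ is retracted to $z_*$. It is then close to $z_*$. For $\eta$ and $\kappa$ small, independently of $\delta$, this gives
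\begin{equation}\label{wrong}
A(\zeta)\cdot\nabla v^{a'}(a)\le-\tfrac12\kappa|A_*|^2\qquad\text{for all }a'\in M .
\end{equation}

Now let $\delta\to0$. By (1) and (\ref{move}), a subsequence of the maps $u$ converges in $L^2$ to some $v^{a'}$. Their scales $\lambda$ tend to $0$. Otherwise $\hat u$ would come within $C\kappa<\delta_0$ of the constant $p$, contrary to the choice of $\delta_0$. Since $\beta(\delta)=1+\eps$, Lemma \ref{conseq}(c) applies. The maps $u_{\rho_*}$ are bounded in $C^{1+\eps/4}$ and converge to $v^{a'}$ in $L^2$, hence in $C^1$. Therefore
\[
\liminf A(\zeta)\cdot\nabla v^{a'}(a)\ge0,
\]
which contradicts (\ref{wrong}).

It remains to construct $u^z_0$. For $z=(a,\omega)$, in normal coordinates at $a$, put
\[
v=\pi\big(p+\kappa(1-\chi_\delta)(\xi-\xi(a))\big),\qquad u_0^z=\pi\big(v+\chi_\iota(\omega(x/\lambda)-p)\big).
\]
Here $\lambda$ is the same for all $z$ and is small in terms of $\delta$. We have
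\[
\norm{\nabla v}_{L^\infty}+\norm{Pv^a}\le C\kappa,\qquad\norm{Pv}\le C\kappa/\delta,\qquad\norm{v-v^a}_{H^2}\le C\kappa\delta .
\]
Using $v$ and $v^a$ as competitors in (\ref{H}), we get for small $\kappa$
\[
H(v,r)\le\tfrac14\min\{r^2,\delta^2+r^4\}\qquad(r\le2).
\]
The map $w=u^z_0-v$ equals $\omega(x/\lambda)-p$ on $B_\delta$, and its $C^4$ norm outside $B_\delta$ is at most $C_\delta\lambda$. Thus
\[
E(w)\le E_0+C_\delta\lambda^2|\log\lambda|,\qquad\norm w\le C_\delta\lambda,\qquad\norm{Pw}\le C\lambda^{-2}.
\]
For small $\kappa$ and $\lambda$, it follows that $u^z_0\in\cU_{\eta/2}$, and (1) holds by continuity of the barycenter. With the competitor $v_r$,
\begin{align*}
H(u_0^z,r)&\le E(w)+H(v,r)+\ip w{P(v-v_r)}\\
&\le E_0+H(v,r)+C_\delta(\lambda^2|\log\lambda|+\lambda r^4).
\end{align*}
For small $\lambda$ this gives (3), and also (2) for $\lambda\le r\le1$. For $r\ge1$, (2) follows from $H\le E$. For $r\le\lambda$, use the competitor $v+sw$ with a small fixed $s>0$. As $\lambda\to0$,
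\[
H(u^z_0,r)\le H(u^z_0,\lambda)\le(1-s)^2E_0+Cs^2+o(1)<E_0 .
\]
This proves the claim, and with it Theorem \ref{main}.
\end{proof}

\end{document}
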